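\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ii}{{\rm i}}
\newcommand{\rp}{{\rm p}}
\newcommand{\rs}{{\rm s}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Phaseless inverse elastic backscattering]{Phaseless Inverse Elastic Backscattering for Deterministic and Random Potentials in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an inverse scattering problem for the three-dimensional time-harmonic elastic wave equation with a potential. The point source and the receiver coincide, and the phase is not measured. It is shown that the moduli of the components of the scattered displacement, given on any exterior open set and any interval of frequencies, determine every bounded real potential with compact support. No reference wave is used, and the potential need not be small, smooth or generic. For a microlocally isotropic Gaussian potential of any order $-m$ with $m>2$, the data of a single realization determine with probability one the realization itself, and hence its order and micro-correlation strength. An unknown source can be determined at the same time. The main step recovers the phase from the polarization, by means of the difference of the two wave speeds and a conservation law for the compressional echo.
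\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Pulse-echo measurements are a basic tool in ultrasonic testing, seismic prospecting and medical imaging. One transducer sends an elastic wave into the body and records the wave which comes back to it. The mathematical theory of these measurements is far less complete than that of measurements with independent sources and receivers. A further difficulty occurs at high frequencies, where the amplitude of the echo is much easier to record than its phase.

If the body has a fine and irregular structure, its coefficients are usually modeled by random fields, and one asks for their statistics. A specimen provides only one realization, which may be too rough to be a function. It is then natural to ask how much the amplitude of the echo of one specimen reveals.

We address this question for the equation
\begin{equation}\label{a1}
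\mu\Delta\bm u+(\lambda+\mu)\nabla\nabla\cdot\bm u+\omega^2\bm u-\rho\bm u=-\delta_y\bm a\quad\text{in }\R^3,
\end{equation}
where $\omega>0$, $\bm a\in\R^3$, and the Lam\'e constants satisfy $\mu>0$ and $\lambda+\mu>0$. Put $\Delta^*=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot$, $c_\rp=(\lambda+2\mu)^{-1/2}$, $c_\rs=\mu^{-1/2}$, and $\kappa_\alpha=c_\alpha\omega$ for $\alpha\in\{\rp,\rs\}$. Thus $\kappa_\rp<\kappa_\rs$. Let $D$ be a bounded domain such that $\R^3\setminus\overline D$ is connected, and let $y\notin\overline D$. We consider the following deterministic and random potentials.

\begin{assumption}\label{as1}
The potential $\rho$ is a real distribution supported in $\overline D$, and it belongs to the H\"older--Zygmund space $C^{-s}=B^{-s}_{\infty,\infty}(\R^3)$ for some $s\in(0,\frac12)$.
\end{assumption}

\begin{assumption}\label{as2}
The potential $\rho$ is a real centered Gaussian random distribution supported in $D$. Its covariance operator is a classical pseudo-differential operator with principal symbol $\phi(x)|\xi|^{-m}$, where $m>2$, $\phi\in C_0^\infty(D)$, $\phi\ge0$ and $\phi\not\equiv0$. The function $\phi$ is called the micro-correlation strength.
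\end{assumption}

Every bounded real function supported in $\overline D$ satisfies Assumption \ref{as1}. The Green tensor of $\Delta^*+\omega^2$ is $\bm G=\bm G_\rp+\bm G_\rs$, where
\begin{equation}\label{a2}
\bm G_\rp=-\omega^{-2}\nabla\nabla^\top\Phi_\rp,\quad
\bm G_\rs=\omega^{-2}(\kappa_\rs^2\bm I+\nabla\nabla^\top)\Phi_\rs,\quad
\Phi_\alpha(x)=\frac{e^{\ii\kappa_\alpha|x|}}{4\pi|x|}.
\end{equation}
The scattered field $\bm u^s=\bm u-\bm G(\cdot-y)\bm a$ is required to be radiating: its compressional and shear parts satisfy the Sommerfeld conditions with wavenumbers $\kappa_\rp$ and $\kappa_\rs$. We write $\bm u^s(x,\omega,\bm a)$ for its value at $x$ when $y=x$.

Fix a nonempty open set $U\subset\R^3\setminus\overline D$, a nonempty open interval $J\subset(0,\infty)$, and an orthonormal basis $\bm a_1,\bm a_2,\bm a_3$ of $\R^3$. The data are the amplitudes
\begin{equation}\label{a3}
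|\bm b\cdot\bm u^s(x,\omega,\bm a_j)|,\qquad x\in U,\quad\omega\in J,\quad j=1,2,3,
\end{equation}
where $\bm b$ runs over the six vectors $\bm a_k+\bm a_l$, $1\le k\le l\le3$.

Data of this type were used by Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, who recovered $\phi$ for the planar Schr\"odinger equation from the frequency average of the backscattered intensity. Li, Li and Wang \cite{LLW1} proved the corresponding theorem for the planar version of \eqref{a1} with $m\in(\frac53,2]$, using the average of $\omega^{m+2}\sum_j|\bm u^s(x,\omega,\bm a_j)|^2$. They left two problems open. One is the three-dimensional problem with near-field data, for which their estimates do not control the higher order Born terms. The other is the case where the source and the potential are both random. They later recovered $\phi$ in three dimensions for $m\in(\frac{14}5,3]$ from correlations of complex far-field patterns \cite{LLW2}. For the Schr\"odinger equation, far-field results are given in \cite{CHL,LLM,WXZ}. These works determine $\phi$, but not the potential.

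For deterministic potentials, uniqueness from backscattering data with phase is known for the Schr\"odinger equation in a generic or local sense \cite{ER,St}. For point sources on a sphere, it is known when the difference of the potentials has controlled angular derivatives \cite{RU}. For the elastic equation, Born approximations are studied in \cite{BFPRV,BCV}. Coincident sources and receivers in an open set have recently been used to determine a cavity \cite{Liu}. Uniqueness theorems without phase usually rely on transmitted waves \cite{Kl}, on superpositions of incident waves \cite{XZZ}, or on a known reference object \cite{DLL,JL}.

The main results are as follows.

\begin{theorem}\label{thm1}
Let $\rho$ and $\tilde\rho$ satisfy Assumption \ref{as1}, and let $\rho$ be bounded. If they have the same data \eqref{a3}, then $\tilde\rho=\rho$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\rho$ satisfy Assumption \ref{as2}. With probability one, the realization of $\rho$ satisfies Assumption \ref{as1}, and no other potential satisfying Assumption \ref{as1} has the same data \eqref{a3}. Moreover, the data of a single realization almost surely determine $m$ and $\phi$.
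\end{theorem}

Next, replace the right-hand side of \eqref{a1} by $-\delta_y\bm a-\bm f$, where the source $\bm f\in H^{-1}(\R^3)^3$ is supported in $\overline D$ and does not depend on $\omega$. The field $\bm u^s$ is defined as before.

\begin{theorem}\label{thm3}
Let $\rho$ be a nonzero bounded potential satisfying Assumption \ref{as1}, and let $\tilde\rho$ satisfy Assumption \ref{as1}. Suppose that $(\rho,\bm f)$ and $(\tilde\rho,\tilde{\bm f})$ give the same amplitudes $|\bm b\cdot\bm u^s(x,\omega,\bm a)|$ for $x,\omega,\bm b$ as in \eqref{a3} and $\bm a\in\{0,\pm\bm a_1,\pm\bm a_2,\pm\bm a_3\}$. Then $\tilde\rho=\rho$ and $\tilde{\bm f}=\bm f$. If instead $\rho$ satisfies Assumption \ref{as2}, the same conclusion holds on an event of probability one which does not depend on $\tilde\rho$, $\bm f$ or $\tilde{\bm f}$.
\end{theorem}

In particular, the source may be random, with an arbitrary law and an arbitrary dependence on the potential. Thus uniqueness holds in both situations left open in \cite{LLW1}, and the orders covered include the whole range $m\in(2,3]$ in which the direct problem is solved in \cite{LLW2}.

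The results have three limitations. We use the amplitudes of the separate components, whereas \cite{LLW1} uses a frequency average of the sum of their squares; we do not prove a formula for that average. The proof involves analytic continuation and gives no stability estimate. Finally, the data depend on four variables, so the formally determined problem of \cite{RU} is not settled here.

The proof has three steps. Let $\bm W(x,\omega)$ be the symmetric matrix such that $\bm u^s(x,\omega,\bm a)=\bm W\bm a$ when $\bm f=0$, and mark the quantities belonging to $\tilde\rho$ with a tilde. First, we show in Theorem \ref{thm:phase} that equal data imply
\begin{equation}\label{a4}
\tilde{\bm W}(x,\omega)=\gamma(\omega)\bm W(x,\omega),\qquad|\gamma(\omega)|=1.
\end{equation}
At each point, the data determine every column of $\bm W$ up to a phase and complex conjugation. Conjugation is excluded because the compressional wave is the faster one. The remaining phase cannot depend on $x$, because the compressional part of $\bm W$ satisfies a linear differential system which does not involve $\rho$. This step requires that certain far-field echoes do not vanish identically, which we prove for all nonzero bounded potentials and almost all Gaussian ones.

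Second, an inverse Laplace transform along rays converts $\bm W$ into means of the scattering amplitude over circles of constant momentum transfer $\xi$. These means tend to $\hat\rho(\xi)$ at high frequencies, which gives $\tilde\rho=\pm\rho$. Third, the sign is fixed by comparing the compressional and shear cross sections.

Several ideas have earlier sources. Convergent expansions at infinity are used for phase recovery with a reference wave by Novikov \cite{No}. Recovering a phase from a conservation law is the principle of the transport of intensity method \cite{Te}; see also \cite{JP} for solutions of the Helmholtz equation. The second step is an analogue of the K\"all\'en--Lehmann representation of a product of propagators, followed by the classical high energy limit of Faddeev \cite{Fa}.

Section \ref{sec:2} collects the facts on Gaussian fields which are needed. Section \ref{sec:3} treats the direct problem, and Section \ref{sec:4} gives the consequences of the Born series. The main theorems are proved in Section \ref{sec:5}, and Section \ref{sec:6} contains closing remarks.

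\section{Generalized Gaussian random fields}\label{sec:2}

We write $\hat v(\xi)=\int e^{-\ii x\cdot\xi}v(x)dx$. The dot product and the pairing $\langle\bm v,\bm w\rangle=\int\bm v\cdot\bm w\,dx$ are bilinear. The notation $a\lesssim b$ means $a\le Cb$ with a constant independent of the large parameters.

Let $\rho$ satisfy Assumption \ref{as2}. If $m\le3$, then $\rho\in W^{\frac{m-3}2-\epsilon,p}$ almost surely for all $\epsilon>0$ and $p\in(1,\infty)$ (cf.\ \cite[Lemma 2.2]{LLW1}). If $m>3$, the covariance kernel is continuous, so $\rho\in L^p$ almost surely for all finite $p$. In both cases we can choose $s_0>0$ and $p$ such that $\rho\in W^{-s_0,p}$ almost surely and $s:=s_0+3/p<\frac12$. The law of $\rho$ is then a Gaussian measure on the separable Banach space
\[
E=\{v\in W^{-s_0,p}(\R^3):v\text{ is real},\ \operatorname{supp}v\subset\overline D\}\hookrightarrow C^{-s}.
\]
In particular, Assumption \ref{as1} holds almost surely.

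\begin{lemma}\label{lm:strength}
Let $\psi\in C_0^\infty(\R^3)$ be real and $A_k=\{k<|\xi|<2k\}$. Then
\begin{equation}\label{b1}
\mathbb E|\widehat{\psi\rho}(\xi)|^2=|\xi|^{-m}\int\psi^2\phi\,dx+O(|\xi|^{-m-1}),
\end{equation}
and, as $k\to\infty$ along the powers of two,
\begin{equation}\label{b2}
X_k:=\frac1{|A_k|}\int_{A_k}|\xi|^m|\widehat{\psi\rho}(\xi)|^2d\xi\to\int\psi^2\phi\,dx\quad\text{almost surely}.
\end{equation}
\end{lemma}

\begin{proof}
The covariance operator of $\psi\rho$ has a compactly supported kernel and principal symbol $\psi^2\phi|\xi|^{-m}$. The left-hand side of \eqref{b1} is the integral of its full symbol over $x$. This proves \eqref{b1} and the convergence of $\mathbb EX_k$.

The variable $X_k$ is the squared norm of a centered Gaussian vector in $L^2(A_k)$, viewed as a real Hilbert space. Let $\mathcal C_k$ be its covariance. Since the covariance of $\psi\rho$ maps $H^{-m/2}$ boundedly to $H^{m/2}$, we have $\|\mathcal C_k\|\lesssim|A_k|^{-1}$. Hence
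\[
\operatorname{Var}X_k=2\tr\mathcal C_k^2\le2\|\mathcal C_k\|\,\mathbb EX_k\lesssim k^{-3},
\]
and \eqref{b2} follows from the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{lm:zero}
Let $F$ be a complex-valued real-analytic function on an open ball $\mathcal O\subset E$ centered at zero. If $\mathbb E|F'(0)\rho|^2>0$, then $\mathbb P(\rho\in\mathcal O,\ F(\rho)=0)=0$.
\end{lemma}

\begin{proof}
We use two standard facts \cite{Bo}. The law of $\rho$ is carried by the closure $E_0$ of its Cameron--Martin space. Its conditional laws on the lines parallel to a nonzero Cameron--Martin vector have densities.

Choose a countable set of nonzero Cameron--Martin vectors which is dense in $E_0$. By hypothesis, $F$ does not vanish identically on the connected set $\mathcal O\cap E_0$. So at each of its zeros in this set, some iterated derivative along the chosen vectors is nonzero. Taking one of minimal order, we see that the zeros are covered by countably many sets of the form $\{F_1=0,\ \partial_hF_1\ne0\}$. Such a set meets every line parallel to $h$ in a countable set, so it has probability zero.
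\end{proof}

\section{The direct scattering problem}\label{sec:3}

From now on, all potentials satisfy Assumption \ref{as1}. Fix $R$ with $\overline D\subset B_R=\{|x|<R\}$. Bold letters denote spaces of vector fields. For $k\ge1$ and $t\in\R$, put
\[
\|\bm v\|_{t,k}=\|(1-k^{-2}\Delta)^{t/2}\bm v\|_{L^2}.
\]
For $\theta\in\mathbb C^3$ with $\theta\cdot\theta=1$, let $\Pi_\rp(\theta)=\theta\theta^\top$ and $\Pi_\rs(\theta)=\bm I-\theta\theta^\top$. Their traces are $n_\rp=1$ and $n_\rs=2$.

\subsection{Estimates of the potential and the Green tensor}

\begin{lemma}\label{lm:rho}
For $k\ge1$, we have $\|\rho\bm v\|_{-1,k}\lesssim k^s\|\rho\|_{C^{-s}}\|\bm v\|_{1,k}$. Multiplication by $\rho$ is compact from $\bm H^1$ to $\bm H^{-1}$.
\end{lemma}

\begin{proof}
Splitting the Littlewood--Paley series of $\rho$ at frequency $k$ gives $\rho=\rho_0+\nabla\cdot\bm\rho_1$ with $\|\rho_0\|_\infty+k\|\bm\rho_1\|_\infty\lesssim k^s\|\rho\|_{C^{-s}}$. The estimate follows by integrating by parts in $\langle\rho\bm v,\bm w\rangle$. Compactness holds because $\rho$ is a limit of test functions in $C^{-s'}$ for $s<s'<\frac12$.
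\end{proof}

Let $\chi\in C_0^\infty(\R^3)$ be real, radial and equal to one on $B_{4R}$, and define $\mathcal G\bm F=(\chi\bm G)*\bm F$. This operator is symmetric for the bilinear pairing. If $\bm F$ is supported in $\overline D$, then $\mathcal G\bm F=\bm G*\bm F$ in $B_{2R}$.

\begin{lemma}\label{lm:G}
For $\omega\ge1$, the function $g_\omega=|\widehat{\chi\bm G}|$ satisfies
\begin{equation}\label{c1}
g_\omega(\xi)\lesssim\sum_{\alpha}\frac1{(\omega+|\xi|)(1+||\xi|-\kappa_\alpha|)}.
\end{equation}
Consequently, $\|g_\omega\|_{L^\infty}\lesssim\omega^{-1}$, $\|g_\omega\|_{L^2}\lesssim1$, and $\|\mathcal G\bm F\|_{1,\omega}\lesssim\omega^{-1}\|\bm F\|_{-1,\omega}$.
\end{lemma}

\begin{proof}
By \eqref{a2} and a partition of unity,
\[
\widehat{\bm G}(\xi)=\omega^{-2}K_0(\xi/\omega)+\sum_\alpha\frac{\omega^{-1}K_\alpha(\xi/\omega)}{|\xi|-\kappa_\alpha-\ii0},
\]
where $K_0(\xi)=O((1+|\xi|)^{-2})$ and $K_\alpha\in C_0^\infty(\R^3\setminus\{0\})$ do not depend on $\omega$. We convolve with the Schwartz function $\hat\chi$. The first term contributes $O((\omega+|\xi|)^{-2})$. Each of the others contributes
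\[
\frac1\omega\int_0^\infty\frac{h(r)\,dr}{r-\kappa_\alpha-\ii0},\qquad h(r)=\int_{|\eta|=r}K_\alpha(\eta/\omega)\hat\chi(\xi-\eta)\,dS(\eta).
\]
The function $h$ is supported where $r$ is comparable to $\omega$, and $|h|+|h'|\le C_N(1+|r-|\xi||)^{-N}$ for every $N$. So this contribution is $O(\omega^{-1}(1+||\xi|-\kappa_\alpha|)^{-1})$, and it is $O(|\xi|^{-2})$ when $|\xi|/\omega$ is large. This proves \eqref{c1}, and the other estimates follow directly.
\end{proof}

\subsection{Well-posedness}

\begin{lemma}\label{lm:ucp}
Let $z\in\mathbb C$. If $\bm w\in\bm H^1$ has compact support and $(\Delta^*+z-\rho)\bm w=0$, then $\bm w=0$.
\end{lemma}

\begin{proof}
Let $\varphi=e^{x_1}$. For $t\in\R$, large $k$, and $v\in H^{t+2}$ supported in a fixed ball, we have the Carleman estimate
\[
k^{3/2}\|e^{k\varphi}v\|_{t+2,k}\lesssim\|e^{k\varphi}\Delta v\|_{t,k}.
\]
For $t=0$ this is H\"ormander's estimate (cf.\ \cite[Section 3]{LL}), and the Sobolev index is shifted by the usual commutator argument (cf.\ \cite[Section 2]{ST}). With $\bm F=(\rho-z)\bm w$, the equation gives
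\[
\mu(\lambda+2\mu)\Delta^2\bm w=(\lambda+2\mu)\Delta\bm F-(\lambda+\mu)\nabla\nabla\cdot\bm F.
\]
Using the Carleman estimate with $t=-1$ and $t=-3$, and then Lemma \ref{lm:rho}, we obtain
\[
k^3\|e^{k\varphi}\bm w\|_{1,k}\lesssim\|e^{k\varphi}\Delta^2\bm w\|_{-3,k}\lesssim k^2\|e^{k\varphi}\bm F\|_{-1,k}\lesssim k^{2+s}\|e^{k\varphi}\bm w\|_{1,k}.
\]
Taking $k$ large gives $\bm w=0$.
\end{proof}

For $\bm F,\bm F'\in\bm H^{-1}$ supported in $\overline D$, define the nonnegative Hermitian form
\begin{equation}\label{c2}
(\bm F,\bm F')_*=\langle(\Im\bm G)*\bm F,\overline{\bm F'}\rangle
=\sum_\alpha\frac{c_\alpha^2\kappa_\alpha}{16\pi^2}\int_{\Sp}\Pi_\alpha(\theta)\hat{\bm F}(\kappa_\alpha\theta)\cdot\overline{\hat{\bm F}'(\kappa_\alpha\theta)}\,d\theta,
\end{equation}
and let $\|\cdot\|_*$ be its seminorm. The second equality follows from \eqref{a2} and the identity $\Im\Phi_\alpha(x)=\frac{\kappa_\alpha}{16\pi^2}\int_{\Sp}e^{\ii\kappa_\alpha\theta\cdot x}d\theta$.

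\begin{theorem}\label{thm:direct}
For every $\omega>0$, the operator $I+\rho\mathcal G$ is invertible on $\bm H^{-1}$. The operator $T=(I+\rho\mathcal G)^{-1}\rho$ is symmetric, is real-analytic in $\omega$, and satisfies
\begin{equation}\label{c3}
\overline{\langle T\bm v',\overline{\bm v}\rangle}-\langle T\bm v,\overline{\bm v'}\rangle=2\ii(T\bm v,T\bm v')_*.
\end{equation}
The scattering problem with source $\bm f$ has a unique radiating solution $\bm u^s\in\bm H^1_{loc}$, namely
\begin{equation}\label{c4}
\bm u^s=-\bm G*T[\bm G(\cdot-y)\bm a]+\bm u_{\bm f},\qquad\bm u_{\bm f}=\bm G*(I+\rho\mathcal G)^{-1}\bm f.
\end{equation}
\end{theorem}

Note that $T\bm v$ is supported in $\overline D$ and depends only on the restriction of $\bm v$ to a neighborhood of $\overline D$. So $T$ acts on any field which is of class $H^1$ near $\overline D$.

\begin{proof}
The Taylor series of $\bm G$ in $\omega$ shows that $\mathcal G:\bm H^{-1}\to\bm H^1$ is entire in $\omega$. By Lemma \ref{lm:rho}, $\rho\mathcal G$ is compact. Suppose that $\bm F+\rho\mathcal G\bm F=0$, and let $\bm w=\bm G*\bm F$. Then $\bm F=-\rho\bm w$, and $\|\bm F\|_*^2=\Im\langle\bm w,\overline{\bm F}\rangle=0$ because $\rho$ is real. By \eqref{c2}, both far-field patterns of $\bm w$ vanish. Rellich's lemma shows that $\bm w$ has compact support, so $\bm w=0$ by Lemma \ref{lm:ucp}. Hence $I+\rho\mathcal G$ is invertible, and $T$ is analytic. Its symmetry follows from $T=\rho(I+\mathcal G\rho)^{-1}$.

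The radiating solution of $(\Delta^*+\omega^2)\bm u^s=-\bm F$ is $\bm G*\bm F$. The scattering problem is therefore equivalent to the equation $(I+\rho\mathcal G)\bm F=\bm f-\rho\bm G(\cdot-y)\bm a$, which gives \eqref{c4}.

Finally, let $\bm F=T\bm v$ and $\bm w=\bm v-\mathcal G\bm F$, so that $\bm F=\rho\bm w$, and define $\bm F',\bm w'$ likewise. Then
\[
\overline{\langle\bm F',\overline{\bm v}\rangle}=\langle\rho\bm w,\overline{\bm w'}\rangle+\langle\bm G*\bm F,\overline{\bm F'}\rangle,\qquad
\langle\bm F,\overline{\bm v'}\rangle=\langle\rho\bm w,\overline{\bm w'}\rangle+\langle\overline{\bm G}*\bm F,\overline{\bm F'}\rangle.
\]
Subtracting gives \eqref{c3}.
\end{proof}

By \eqref{c4}, we have $\bm W=\sum_{\alpha,\alpha'}\bm W_{\alpha\alpha'}$, where
\begin{equation}\label{c5}
\bm b\cdot\bm W_{\alpha\alpha'}(x,\omega)\bm a=-\langle\bm G_\alpha(x-\cdot)\bm b,T[\bm G_{\alpha'}(x-\cdot)\bm a]\rangle.
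\end{equation}
These matrices are real-analytic on the connected set $(\R^3\setminus\overline D)\times(0,\infty)$, and $\bm W$ is symmetric. In particular, equality of the data on $U\times J$ implies their equality on this whole set.

\section{The Born series}\label{sec:4}

For $\zeta,\zeta'\in\mathbb C^3$, define the scattering amplitude $\bm A(\zeta,\zeta')\in\mathbb C^{3\times3}$ by
\[
\bm b\cdot\bm A(\zeta,\zeta')\bm a=\langle\bm be^{-\ii\zeta\cdot z},T[\bm ae^{-\ii\zeta'\cdot z}]\rangle.
\]
By Lemmas \ref{lm:rho} and \ref{lm:G}, the operator $\rho\mathcal G$ has norm $O(\omega^{s-1})$ with respect to $\|\cdot\|_{-1,\omega}$. For large $\omega$ it follows that
\begin{equation}\label{d1}
T=\sum_{n\ge1}(-\rho\mathcal G)^{n-1}\rho,\qquad\|(T-\rho)\bm v\|_{-1,\omega}\lesssim\omega^{2s-1}\|\bm v\|_{1,\omega},
\end{equation}
uniformly on bounded sets of potentials in $C^{-s}$. A plane wave with a real wave vector of size $O(\omega)$, cut off by $\chi$, is bounded in $\|\cdot\|_{1,\omega}$. Hence
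\begin{equation}\label{d2}
\bm A(\zeta,\zeta')=\hat\rho(\zeta+\zeta')\bm I+O(\omega^{2s-1})\quad\text{for }\zeta,\zeta'\in\R^3,\ |\zeta|,|\zeta'|\le\kappa_\rs.
\end{equation}

\subsection{Circular means of the scattering amplitude}

Let $\kappa,\kappa'>0$ and let $F$ be a function on $\Sp\times\Sp$. Denote by $F^\circ(\xi)$ its mean over the circle $\{(\theta,\theta'):\kappa\theta+\kappa'\theta'=\xi\}$. By rotation invariance and the uniform distribution of $\theta\cdot\theta'$,
\begin{equation}\label{d3}
\int_{\Sp}\int_{\Sp}F\,d\theta\,d\theta'=\frac{2\pi}{\kappa\kappa'}\int_{|\kappa-\kappa'|<|\xi|<\kappa+\kappa'}F^\circ(\xi)\frac{d\xi}{|\xi|}.
\end{equation}
For $\alpha\in\{\rp,\rs\}$, put
\[
S_\alpha(\theta,\theta')=n_\alpha^{-1}\tr\big[\Pi_\alpha(\theta)\bm A(\kappa_\alpha\theta,\kappa_\alpha\theta')\Pi_\alpha(\theta')\big].
\]
Define $M_\alpha(\xi)=S_\alpha^\circ(\xi)$ for $0<|\xi|<2\kappa_\alpha$, with $\kappa=\kappa'=\kappa_\alpha$. Let $M_\alpha(0)$ be the mean of $S_\alpha(\theta,-\theta)$ over $\Sp$. It is the limit of the means of $M_\alpha$ over the spheres $|\xi|=r$ as $r\to0$. We split $M_\alpha=H_\alpha-\ii N_\alpha$, where
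\[
H_\alpha(\xi)=\tfrac12\big[\overline{M_\alpha(-\xi)}+M_\alpha(\xi)\big],\qquad
N_\alpha(\xi)=\tfrac1{2\ii}\big[\overline{M_\alpha(-\xi)}-M_\alpha(\xi)\big].
\]

\begin{lemma}\label{lm:means}
As $\omega\to\infty$, both $M_\alpha$ and $H_\alpha$ converge to $\hat\rho$ locally uniformly, and
\begin{equation}\label{d4}
\omega N_\alpha(0)\to c_\alpha\sigma(\rho),\qquad\sigma(\rho)=\frac1{32\pi^2}\int_{\R^3}\frac{|\hat\rho(\xi)|^2}{|\xi|}d\xi.
\end{equation}
Moreover, the mean of $|N_\alpha|$ over any sphere $|\xi|=r<2\kappa_\alpha$ is at most $N_\alpha(0)$.
\end{lemma}

\begin{proof}
For bounded $\xi=\kappa_\alpha(\theta+\theta')$, we have $\Pi_\alpha(\theta')=\Pi_\alpha(\theta)+O(\omega^{-1})$. The first assertion follows from \eqref{d2} and the identity $\overline{\hat\rho(-\xi)}=\hat\rho(\xi)$.

Let $\bm v_{\theta,j}=\Pi_\alpha(\theta)\bm a_je^{\ii\kappa_\alpha\theta\cdot z}$. Then $n_\alpha S_\alpha(\theta',-\theta)=\sum_j\langle T\bm v_{\theta,j},\overline{\bm v_{\theta',j}}\rangle$. By \eqref{c3}, $N_\alpha(\xi)$ is the mean of
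\[
n_\alpha^{-1}\sum_j(T\bm v_{\theta,j},T\bm v_{\theta',j})_*
\]
over the pairs with $\kappa_\alpha(\theta'-\theta)=\xi$. If $\xi$ is also averaged over a sphere, each of $\theta$ and $\theta'$ is uniformly distributed. The last assertion now follows from the Cauchy--Schwarz inequality.

It remains to prove \eqref{d4}. The integral $\sigma(\rho)$ is finite since $\rho$ has compact support and lies in $H^{-1/2}$. Lemma \ref{lm:G} gives $\|\bm F\|_*^2\lesssim\omega^{-1}\|\bm F\|_{-1,\omega}^2$, so \eqref{d1} yields
\[
\|(T-\rho)\bm v_{\theta,j}\|_*\lesssim\omega^{2s-3/2}=o(\omega^{-1/2}).
\]
It is therefore enough to prove \eqref{d4} with $T$ replaced by $\rho$ in the last expression for $N_\alpha(0)$. By \eqref{c2}, this expression becomes
\[
\frac1{4\pi n_\alpha}\sum_{\alpha'}\frac{c_{\alpha'}^2\kappa_{\alpha'}}{16\pi^2}\int_{\Sp}\int_{\Sp}\tr[\Pi_{\alpha'}(\theta')\Pi_\alpha(\theta)]\,|\hat\rho(\kappa_{\alpha'}\theta'-\kappa_\alpha\theta)|^2d\theta\,d\theta'.
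\]
Apply \eqref{d3}. The term with $\alpha'\ne\alpha$ involves only $|\xi|>\kappa_\rs-\kappa_\rp$, so it is $o(\omega^{-1})$. By dominated convergence, the term with $\alpha'=\alpha$ equals $\omega^{-1}(c_\alpha\sigma(\rho)+o(1))$.
\end{proof}

\subsection{Nondegenerate potentials}

Consider the far-field echoes
\begin{align*}
\beta_0(\theta,\omega)&=\theta\cdot\bm A(\kappa_\rp\theta,\kappa_\rp\theta)\theta,\\
\beta_j(\theta,\omega)&=\Pi_\rs(\theta)\bm a_j\cdot\bm A(\kappa_\rs\theta,\kappa_\rs\theta)\Pi_\rs(\theta)\bm a_j,\qquad j=1,2,3,
\end{align*}
which are real-analytic on $\Sp\times(0,\infty)$.

\begin{definition}
A frequency $\omega$ is called regular for $\rho$ if none of $\beta_0(\cdot,\omega),\dots,\beta_3(\cdot,\omega)$ vanishes identically on $\Sp$. The potential is called nondegenerate if none of $\beta_0,\dots,\beta_3$ vanishes identically on $\Sp\times(0,\infty)$.
\end{definition}

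By analyticity, all frequencies outside a discrete set are regular for a nondegenerate potential.

\begin{lemma}\label{lm:bounded}
Every nonzero bounded potential is nondegenerate.
\end{lemma}

The proof is independent of the rest of the argument and is given in Appendix \ref{app}.

\begin{lemma}\label{lm:gauss}
A potential satisfying Assumption \ref{as2} is almost surely nondegenerate.
\end{lemma}

\begin{proof}
Fix $N\in\mathbb N$ and a direction $\theta$ which is not parallel to any $\bm a_j$. Choose $\omega$ so large that the series \eqref{d1} converges uniformly on $\mathcal O=\{\|\rho\|_E<N\}$. Each $\beta_j(\theta,\omega)$ is then an analytic function of $\rho\in\mathcal O$. Its derivative at zero is a nonzero multiple of $\rho\mapsto\hat\rho(2\kappa_\alpha\theta)$, with $\alpha=\rp$ or $\rs$. By \eqref{b1} with $\psi=1$ near $\overline D$, this has positive variance if $\omega$ is large enough. Lemma \ref{lm:zero} shows that all four numbers $\beta_j(\theta,\omega)$ are almost surely nonzero on the event $\{\rho\in\mathcal O\}$. Now let $N\to\infty$.
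\end{proof}

\section{The inverse scattering problem}\label{sec:5}

\subsection{The analysis of the phase}

In this subsection the frequency is fixed.

\begin{theorem}\label{thm:phase}
Let $\omega$ be regular for $\rho$. Suppose that $\rho$ and $\tilde\rho$ have the same data \eqref{a3} at this frequency. Then there is a constant $\gamma$ with $|\gamma|=1$ such that
\[
\tilde{\bm W}=\gamma\bm W,\qquad\tilde{\bm W}_{\rp\rp}=\gamma\bm W_{\rp\rp},\qquad\tilde{\bm W}_{\rs\rs}=\gamma\bm W_{\rs\rs}\qquad\text{for }|x|>4R.
\]
\end{theorem}

We first describe $\bm W$ near infinity. Let $x=r\theta$, $\theta\in\Sp$, and $\varepsilon=1/r$. The functions
\[
\frac{|x-z|}r=|\theta-\varepsilon z|,\qquad|x-z|-r=\frac{-2\theta\cdot z+\varepsilon|z|^2}{1+|\theta-\varepsilon z|}
\]
are real-analytic for $|\varepsilon|<1/(4R)$, $\theta\in\Sp$ and $|z|<2R$. By \eqref{a2}, so is $re^{-\ii\kappa_\alpha r}\bm G_\alpha(x-z)$, and its value at $\varepsilon=0$ is $\frac{c_\alpha^2}{4\pi}\Pi_\alpha(\theta)e^{-\ii\kappa_\alpha\theta\cdot z}$. It follows from \eqref{c5} that
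\begin{equation}\label{e1}
\bm W(r\theta)=\frac{e^{2\ii\kappa_\rp r}}{r^2}\bm V\big(1/r,\theta,e^{\ii(\kappa_\rs-\kappa_\rp)r}\big),\qquad\bm V(\varepsilon,\theta,t)=\bm V_0+t\bm V_1+t^2\bm V_2.
\end{equation}
The symmetric matrices $\bm V_0$, $\bm V_1$, $\bm V_2$ are real-analytic in $(\varepsilon,\theta)$. They correspond to $\bm W_{\rp\rp}$, $\bm W_{\rp\rs}+\bm W_{\rs\rp}$ and $\bm W_{\rs\rs}$, respectively. With $d_\alpha=-c_\alpha^4/(16\pi^2)$, their values at $\varepsilon=0$ are
\begin{equation}\label{e2}
\bm V_0=d_\rp\beta_0\,\theta\theta^\top,\qquad\bm V_1=\theta\bm n^\top+\bm n\theta^\top,\qquad\bm V_2=d_\rs\Pi_\rs\bm A(\kappa_\rs\theta,\kappa_\rs\theta)\Pi_\rs,
\end{equation}
where $\bm n=\bm n(\theta)\in\mathbb C^3$ satisfies $\bm n\cdot\theta=0$. The next lemma allows us to treat $t$ as an independent variable.

\begin{lemma}\label{lm:sep}
Let $\nu_1,\dots,\nu_n$ be distinct real numbers, and let $F_1,\dots,F_n$ be real-analytic on an open interval containing zero. If $\sum_le^{\ii\nu_lr}F_l(1/r)=0$ for all large $r$, then every $F_l$ vanishes identically.
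\end{lemma}

\begin{proof}
Otherwise, let $N$ be the least order of vanishing of the $F_l$ at zero. Multiplying by $r^N$, we find that the nonzero trigonometric polynomial $\sum_lF_l^{(N)}(0)e^{\ii\nu_lr}$ tends to zero as $r\to\infty$. This is impossible, since its mean square is positive.
\end{proof}

The following lemma is the conservation law mentioned in the introduction.

\begin{lemma}\label{lm:law}
For every potential, the matrix $\bm S=\bm W_{\rp\rp}$ satisfies
\begin{equation}\label{e3}
\mathcal L\bm S:=(\Delta+2\kappa_\rp^2)\nabla\cdot\bm S-\tfrac12\nabla\Delta\tr\bm S=0\quad\text{in }\R^3\setminus\overline D.
\end{equation}
\end{lemma}

\begin{proof}
The function
\[
\Psi(x,y)=-\omega^{-4}\langle(\nabla\Phi_\rp)(x-\cdot),T[(\nabla\Phi_\rp)(y-\cdot)]\rangle
\]
is symmetric and solves the Helmholtz equation with wavenumber $\kappa_\rp$ in each variable. By \eqref{a2} and \eqref{c5}, $S_{jl}(x)=\partial_{x_j}\partial_{y_l}\Psi(x,y)|_{y=x}$. Let $h(x)=\Psi(x,x)$. Then
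\[
\Delta h=(\Delta_x+2\nabla_x\cdot\nabla_y+\Delta_y)\Psi|_{y=x}=2\tr\bm S-2\kappa_\rp^2h.
\]
For a symmetric function of $(x,y)$, the gradient in $y$ on the diagonal is half the gradient of the restriction to the diagonal. Therefore
\[
\nabla\cdot\bm S=\nabla_y(\Delta_x\Psi+\nabla_x\cdot\nabla_y\Psi)|_{y=x}=\tfrac12\nabla(\tr\bm S-\kappa_\rp^2h).
\]
Applying $\Delta+2\kappa_\rp^2$ and eliminating $h$ gives \eqref{e3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
Choose $\theta_0\in\Sp$ at which the four functions $\beta_j$ and the three functions $\theta\cdot\bm a_j$ are all nonzero.

\emph{Step 1: exclusion of the conjugate.} Fix $j$, and put $\bm v=\bm V\bm a_j$ and $\tilde{\bm v}=\tilde{\bm V}\bm a_j$. The six amplitudes in \eqref{a3} determine the real symmetric matrix $\Re(\bm u^s\overline{\bm u^s}{}^\top)$. By analytic continuation in $x$, \eqref{e1} and Lemma \ref{lm:sep}, we get
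\begin{equation}\label{e4}
\Re(\tilde{\bm v}\,\overline{\tilde{\bm v}}{}^\top)=\Re(\bm v\,\overline{\bm v}{}^\top)\quad\text{on }\mathcal X=\{|\varepsilon|<1/(4R)\}\times\Sp\times\{|t|=1\}.
\end{equation}
The right-hand side is $XX^\top$, where $X$ is the $3\times2$ matrix with columns $\Re\bm v$ and $\Im\bm v$. It determines $X$ up to a right factor in $O(2)$. So at each point $\tilde{\bm v}$ is a unimodular multiple of $\bm v$ or of $\overline{\bm v}$, and
\[
|\tilde{\bm v}\times\bm v|^2\,|\tilde{\bm v}\times\overline{\bm v}|^2=0.
\]
Both factors are real-analytic on the connected manifold $\mathcal X$. Hence one of them vanishes identically.

Suppose that it is the second one. Take $\varepsilon=0$, $\theta=\theta_0$ and $\bm e=\Pi_\rs(\theta_0)\bm a_j$. By \eqref{e2},
\[
\theta_0\cdot\bm v=p(t)=p_0+p_1t,\qquad\bm e\cdot\bm v=tq(t)=t(q_0+q_1t),
\]
where $p_0=d_\rp\beta_0\,\theta_0\cdot\bm a_j\ne0$ and $q_1=d_\rs\beta_j\ne0$. In the same way, $\theta_0\cdot\tilde{\bm v}=\tilde p(t)$ and $\bm e\cdot\tilde{\bm v}=t\tilde q(t)$ with polynomials $\tilde p,\tilde q$ of degree at most one. Since $\tilde{\bm v}\times\overline{\bm v}=0$ and $\bar t=1/t$, we obtain
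\[
\tilde p(t)(\bar q_0t+\bar q_1)=t^2\tilde q(t)(\bar p_0t+\bar p_1)
\]
on the unit circle, and hence for all $t$. As $q_1\ne0$, the polynomial $\tilde p$ is divisible by $t^2$, so $\tilde p=0$. But \eqref{e4} gives $|\tilde p|=|p|$ on the circle, and $p\ne0$. This is a contradiction. Thus $\tilde{\bm v}\times\bm v=0$ and $|\tilde{\bm v}|=|\bm v|$ on $\mathcal X$.

\emph{Step 2: reduction to one phase.} Let $(\varepsilon,\theta)$ be close to $(0,\theta_0)$. By \eqref{e2}, all nine polynomials $\bm a_l\cdot\bm V\bm a_j$ have nonzero constant terms. For all but finitely many $t$ on the unit circle, they are all nonzero. For these $t$, Step 1 gives $\tilde{\bm V}\bm a_j=\gamma_j\bm V\bm a_j$ with $|\gamma_j|=1$. The symmetry of $\bm V$ and $\tilde{\bm V}$ forces $\gamma_1=\gamma_2=\gamma_3$. Hence $\tilde{\bm V}=\gamma\bm V$ with $|\gamma|=1$.

Next we show that $\gamma$ does not depend on $t$. Let $\bm e=\Pi_\rs(\theta)\bm a_1$, $P(t)=\theta\cdot\bm V\theta$ and $Q(t)=\bm e\cdot\bm V\bm e$. At $(0,\theta_0)$ we have $P=d_\rp\beta_0$ and $Q=d_\rs\beta_1t^2$. At nearby points, $Q$ therefore has degree two and both of its zeros lie in the unit disk, where $P$ has no zeros. The identity $\tilde QP=Q\tilde P$ shows that $Q$ divides $\tilde Q$. Since $\deg\tilde Q\le2$, the quotient $\gamma=\tilde Q/Q$ is independent of $t$. We conclude that, near $(0,\theta_0)$,
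\begin{equation}\label{e5}
\tilde{\bm V}_l=\gamma(\varepsilon,\theta)\bm V_l,\qquad l=0,1,2.
\end{equation}
The function $\gamma=(\theta\cdot\tilde{\bm V}_0\theta)/(\theta\cdot\bm V_0\theta)$ is real-analytic there.

\emph{Step 3: the phase is constant.} Regard $\gamma$ as a function of $x=\theta/\varepsilon$ in a truncated cone around $\theta_0$, and suppose that it is not constant. Its gradient in $x$ is analytic in $(\varepsilon,\theta)$, and each further derivative in $x$ gains a factor $\varepsilon$. So there are an integer $N\ge1$ and a vector function $\bm g\not\equiv0$ such that
\[
\nabla\gamma=r^{-N}\bm g(\theta)+O(r^{-N-1}),
\]
while the second and third derivatives of $\gamma$ are $O(r^{-N-1})$. By \eqref{e1} and \eqref{e2}, for each multi-index $\nu$,
\[
\partial^\nu\bm W_{\rp\rp}=\frac{e^{2\ii\kappa_\rp r}}{r^2}\Big[(2\ii\kappa_\rp\theta)^\nu d_\rp\beta_0\,\theta\theta^\top+O(r^{-1})\Big].
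\]
The symbol of $\mathcal L$, applied to the matrix $\theta\theta^\top$, is
\[
\bm\ell(\xi)=\ii\Big[(2\kappa_\rp^2-|\xi|^2)(\theta\cdot\xi)\theta+\tfrac12|\xi|^2\xi\Big],
\]
and a direct calculation gives
\[
-\ii(\bm g\cdot\nabla_\xi)\bm\ell\,\big|_{\xi=2\kappa_\rp\theta}=2\kappa_\rp^2(\bm I-3\theta\theta^\top)\bm g.
\]
By Lemma \ref{lm:law}, $\mathcal L$ annihilates both $\bm W_{\rp\rp}$ and $\gamma\bm W_{\rp\rp}=\tilde{\bm W}_{\rp\rp}$. The Leibniz formula yields
\[
0=\mathcal L(\gamma\bm W_{\rp\rp})-\gamma\mathcal L\bm W_{\rp\rp}
=\frac{e^{2\ii\kappa_\rp r}}{r^{N+2}}\Big[2\kappa_\rp^2d_\rp\beta_0(\bm I-3\theta\theta^\top)\bm g+O(r^{-1})\Big].
\]
The matrix $\bm I-3\theta\theta^\top$ is invertible and $\beta_0\ne0$ near $\theta_0$. Hence $\bm g=0$, a contradiction. So $\gamma$ is constant, and \eqref{e5} extends to all $(\varepsilon,\theta)$ by analyticity.
\end{proof}

\subsection{The analysis of the circular means}

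\begin{theorem}\label{thm:circle}
Fix $\omega>0$, $\alpha\in\{\rp,\rs\}$ and $\gamma\in\mathbb C$. If $\tilde{\bm W}_{\alpha\alpha}=\gamma\bm W_{\alpha\alpha}$ for all large $|x|$, then $\tilde M_\alpha(\xi)=\gamma M_\alpha(\xi)$ for $|\xi|<2\kappa_\alpha$.
\end{theorem}

\begin{proof}
Write $\kappa=\kappa_\alpha$. Fix $\bm e\in\Sp$, and let $\bm e_\vartheta$, $0\le\vartheta<2\pi$, parametrize the unit circle orthogonal to $\bm e$ by arc length. For $\tau\in\mathbb C$, put
\[
\zeta(\tau,\vartheta)=\tau\bm e+\sqrt{\kappa^2-\tau^2}\,\bm e_\vartheta,
\]
so that $\zeta\cdot\zeta=\kappa^2$. The mean over $\vartheta$ of an entire function of $\zeta$ is even in the square root, so it is entire in $\tau$. For $y$ in a fixed ball centered at zero and large $r$, we have the Sommerfeld integral
\begin{equation}\label{e6}
\Phi_\alpha(y+r\bm e)=\frac1{8\pi^2\ii}\int_\kappa^{\kappa+\ii\infty}e^{\ii\tau r}\int_0^{2\pi}e^{\ii\zeta(\tau,\vartheta)\cdot y}\,d\vartheta\,d\tau.
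\end{equation}
Indeed, the integral converges with all its derivatives because $|\zeta|\lesssim|\tau|+\kappa$. Both sides solve the Helmholtz equation in $y$ and are invariant under rotations about $\bm e$. They agree on the axis $\R\bm e$ by direct integration. Their expansions in zonal spherical waves therefore coincide.

By \eqref{a2}, $\bm G_\alpha(y+r\bm e)$ is given by \eqref{e6} with the additional factor $c_\alpha^2\Pi_\alpha(\zeta/\kappa)$ in the integrand. Fix $x_0\in\R^3$ and insert this twice in \eqref{c5}, with $y=x_0-z$. For large $r$ we get
\[
\tr\bm W_{\alpha\alpha}(x_0+r\bm e)=\frac{n_\alpha c_\alpha^4}{64\pi^4}\int_\kappa^{\kappa+\ii\infty}\int_\kappa^{\kappa+\ii\infty}e^{\ii(\tau+\tau')r}\Theta(\tau,\tau')\,d\tau\,d\tau',
\]
where, with $\zeta=\zeta(\tau,\vartheta)$ and $\zeta'=\zeta(\tau',\vartheta')$,
\[
\Theta(\tau,\tau')=\int_0^{2\pi}\int_0^{2\pi}e^{\ii(\zeta+\zeta')\cdot x_0}S_\alpha(\zeta/\kappa,\zeta'/\kappa)\,d\vartheta\,d\vartheta'.
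\]
The function $\Theta$ is entire and of exponential type. Hence
\[
\tr\bm W_{\alpha\alpha}(x_0+r\bm e)=\frac{n_\alpha c_\alpha^4}{64\pi^4}\int_{2\kappa}^{2\kappa+\ii\infty}e^{\ii wr}F(w)\,dw,\qquad F(w)=\int_\kappa^{w-\kappa}\Theta(\tau,w-\tau)\,d\tau,
\]
and $F$ is also entire and of exponential type. The uniqueness of the Laplace transform gives $\tilde F=\gamma F$ on the ray of integration, and therefore in $\mathbb C$. In particular, this relation holds for
\[
F(0)=-\int_{-\kappa}^\kappa\Theta(\tau,-\tau)\,d\tau,
\]
in which only real wave vectors occur.

For real $\tau\in(-\kappa,\kappa)$, the surface element of $\theta=\zeta/\kappa$ is $d\theta=d\tau\,d\vartheta/\kappa$. With $\xi=\kappa(\theta+\theta')$, it follows that
\[
-F(0)=\lim_{h\to0}\frac{\kappa^2}{2h}\iint_{|\xi\cdot\bm e|<h}e^{\ii\xi\cdot x_0}S_\alpha(\theta,\theta')\,d\theta\,d\theta',
\]
and the expression under the limit is bounded uniformly in $h$ and $\bm e$. The set $\{\bm e\in\Sp:|\xi\cdot\bm e|<h\}$ has area $4\pi h/\max(h,|\xi|)$. Integrating over $\bm e$ and using \eqref{d3} and dominated convergence, we obtain
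\[
-\int_{\Sp}F(0)\,d\bm e=4\pi^2\int_{|\xi|<2\kappa}e^{\ii\xi\cdot x_0}\frac{M_\alpha(\xi)}{|\xi|^2}\,d\xi.
\]
Since $x_0$ is arbitrary, the uniqueness of the Fourier transform gives $\tilde M_\alpha=\gamma M_\alpha$ for $0<|\xi|<2\kappa$. Averaging over small spheres gives the same relation at $\xi=0$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm1} and \ref{thm2}}

Both theorems are consequences of the following deterministic result.

\begin{theorem}\label{thm:main}
Let $\rho$ and $\tilde\rho$ satisfy Assumption \ref{as1}, and let $\rho$ be nondegenerate. If they have the same data \eqref{a3}, then $\tilde\rho=\rho$.
\end{theorem}

\begin{proof}
By analyticity, the data agree at all frequencies. Let $\omega\to\infty$ through the regular frequencies of $\rho$. Theorems \ref{thm:phase} and \ref{thm:circle} give
\begin{equation}\label{e7}
\tilde M_\alpha=\gamma(\omega)M_\alpha,\qquad\alpha=\rp,\rs,
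\end{equation}
with the same unimodular factor for both values of $\alpha$. Since $\hat\rho\not\equiv0$, Lemma \ref{lm:means} shows that $\gamma(\omega)$ has a limit $\gamma_\infty$ and that $\tilde\rho=\gamma_\infty\rho$. Both potentials are real, so $\gamma_\infty=\pm1$.

Suppose that $\gamma_\infty=-1$. From \eqref{e7} and the definitions of $H_\alpha$ and $N_\alpha$, we have
\begin{equation}\label{e8}
(\Im\gamma)H_\alpha(\xi)=(\Re\gamma)N_\alpha(\xi)-\tilde N_\alpha(\xi).
\end{equation}
Take absolute values and average over a fixed sphere $|\xi|=r$ on which $\hat\rho$ does not vanish identically. Lemma \ref{lm:means} then shows that $\omega\,\Im\gamma$ is bounded. Next, multiply \eqref{e8} by $\omega$ and take $\xi=0$. Since $H_\alpha(0)\to\hat\rho(0)$ and $\sigma(\tilde\rho)=\sigma(\rho)$, it follows from \eqref{d4} that
\[
\omega(\Im\gamma)\hat\rho(0)\to-2c_\alpha\sigma(\rho),\qquad\alpha=\rp,\rs.
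\]
The left-hand side does not depend on $\alpha$, whereas $c_\rp\ne c_\rs$ and $\sigma(\rho)>0$. This contradiction shows that $\gamma_\infty=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\rho\ne0$, combine Lemma \ref{lm:bounded} and Theorem \ref{thm:main}. If $\rho=0$, the data vanish, so $\tilde{\bm W}=0$. By \eqref{e1} and Lemma \ref{lm:sep}, $\tilde{\bm W}_{\rp\rp}=0$ for large $|x|$ at every frequency. Theorem \ref{thm:circle} gives $\tilde M_\rp=0$, and Lemma \ref{lm:means} gives $\tilde\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion follows from Section \ref{sec:2}, Lemma \ref{lm:gauss} and Theorem \ref{thm:main}. Once the realization is known, take $\psi=1$ near $\overline D$ in \eqref{b2}. Then $m$ is the only exponent for which the limit is finite and positive. Applying \eqref{b2} to a countable dense family of test functions determines $\phi$.
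\end{proof}

\subsection{The proof of Theorem \ref{thm3}}

By Lemmas \ref{lm:bounded} and \ref{lm:gauss}, it suffices to consider a nondegenerate $\rho$. By \eqref{c4}, the measured field is $\bm W\bm a+\bm u_{\bm f}$. As before, the data agree at all exterior points and all frequencies. By polarization, the amplitudes for $\bm a=0,\pm\bm a_j$ determine
\[
|\bm b\cdot\bm W\bm a_j|^2\qquad\text{and}\qquad\Re\big[(\bm b\cdot\bm W\bm a_j)(\bm b\cdot\overline{\bm u_{\bm f}})\big].
\]
These are quadratic forms in $\bm b$, so they are determined for all real $\bm b$. The first one gives $\tilde\rho=\rho$ by Theorem \ref{thm:main}. The second one shows that $\bm w=\bm u_{\bm f}-\bm u_{\tilde{\bm f}}$ satisfies
\begin{equation}\label{e9}
\Re\big[(\bm b\cdot\bm W\bm a_1)(\bm b\cdot\overline{\bm w})\big]=0\qquad\text{for all }\bm b\in\R^3.
\end{equation}

Let $\omega$ be regular. As in \eqref{e1}, we have $\bm w(r\theta)=r^{-1}\sum_\alpha e^{\ii\kappa_\alpha r}\bm w_\alpha(1/r,\theta)$ with analytic $\bm w_\alpha$. The largest radial wavenumber in \eqref{e9} is $2\kappa_\rs-\kappa_\rp$, and it occurs in only one term. Lemma \ref{lm:sep} gives $(\bm b\cdot\bm V_2\bm a_1)(\bm b\cdot\overline{\bm w_\rp})=0$ for all $\bm b$. Since $\bm V_2\bm a_1\not\equiv0$, we get $\bm w_\rp=0$. The largest remaining wavenumber is $\kappa_\rs$, which again occurs only once, so $\bm w_\rs=0$. Thus $\bm w=0$ for $|x|>4R$.

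Let $\mathcal H$ be the Dirichlet realization of $-\Delta^*+\rho$ in $B_{5R}$. By Lemma \ref{lm:rho}, it is a self-adjoint operator, defined by its quadratic form, with compact resolvent. If $\omega$ is regular and $\omega^2$ is not an eigenvalue, then $\bm w=(\mathcal H-\omega^2)^{-1}(\bm f-\tilde{\bm f})$. Hence the meromorphic function $z\mapsto(\mathcal H-z)^{-1}(\bm f-\tilde{\bm f})$ vanishes identically on $B_{5R}\setminus\overline{B_{4R}}$, and so do its residues. Up to sign, these residues are the projections of $\bm f-\tilde{\bm f}$ onto the eigenspaces. They are zero by Lemma \ref{lm:ucp}. Since the eigenfunctions are complete in $\bm H_0^1(B_{5R})$, we conclude that $\tilde{\bm f}=\bm f$. \qed

\section{Conclusion}\label{sec:6}

In three dimensions, the amplitudes of the components of the elastic echo determine every bounded real potential and almost every Gaussian potential of order $-m$ with $m>2$. For a nonzero potential of either kind, they also determine an unknown source. For elastic waves, the loss of the phase at a regular frequency costs only one constant. Once the phase is recovered, the near field gives access to bounded momentum transfer, where the first Born term dominates and no separate analysis of the second term is needed.

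The proof of Theorem \ref{thm:phase} uses only the representation \eqref{c5}, the symmetry of $T$, and the regularity of the frequency. It therefore applies to other reciprocal scatterers with such a representation. It remains open whether the same data determine variable Lam\'e parameters, whether the sum $\sum_j|\bm u^s(x,\omega,\bm a_j)|^2$ alone determines every potential, and what stability the reconstruction has.

\appendix

\section{Proof of Lemma \ref{lm:bounded}}\label{app}

Let $\rho$ be bounded, and suppose that one of the functions $\beta_j$ vanishes identically. We show that $\rho$ is real-analytic on $\R^3$. Since it has compact support, this gives $\rho=0$. The argument resembles the proofs of analyticity for solutions of nonlinear convolution equations (cf.\ \cite{BL}).

Let $\kappa$ be the wavenumber occurring in $\beta_j$. Let $\bm e$ be $\theta$ if $j=0$, and the unit vector along $\Pi_\rs(\theta)\bm a_j$ otherwise, where we omit $\theta=\pm\bm a_j$. Put $\xi=2\kappa\theta$ and $\bm v=\bm ee^{-\ii\kappa\theta\cdot z}$. For large $|\xi|$, the identity $\beta_j=0$ and \eqref{d1} give
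\begin{equation}\label{f1}
|\hat\rho(\xi)|\le\sum_{n\ge2}|B_n(\xi)|,\qquad B_n(\xi)=\langle\bm v,(\rho\mathcal G)^{n-1}\rho\bm v\rangle.
\end{equation}

\emph{Step 1: $\hat\rho$ is integrable.} Define $\nu(k)=\sup_{|\eta|\ge k}|\hat\rho(\eta)|$. Fix $\psi\in C_0^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$. For given $n$ and $\xi$, define $\rho_\flat$ by $\hat\rho_\flat(\eta)=\psi(4n\eta/|\xi|)\hat\rho(\eta)$. Then
\[
\|\rho_\flat\|_\infty\lesssim\|\rho\|_\infty,\qquad|\hat\rho_\flat|\le|\hat\rho|,\qquad|\hat\rho-\hat\rho_\flat|\le\nu\big(|\xi|/(4n)\big).
\]
If all $n$ factors $\rho$ in $B_n$ are replaced by $\rho_\flat$, the result is zero. Indeed, $\mathcal G$ is a Fourier multiplier, and $n$ frequencies of size at most $|\xi|/(2n)$ cannot add up to $\xi$. Therefore
\begin{equation}\label{f2}
B_n(\xi)=\sum_{l=0}^{n-1}\big\langle(\mathcal G\rho)^l\bm v,(\rho-\rho_\flat)(\mathcal G\rho_\flat)^{n-1-l}\bm v\big\rangle.
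\end{equation}

Let $\|\cdot\|_{\mathcal A}$ be the total variation of the Fourier transform, normalized by $\|\bm v\|_{\mathcal A}=1$. By Lemma \ref{lm:G} and the Cauchy--Schwarz inequality, for any $K>0$,
\[
\|\mathcal G\rho\bm v\|_{\mathcal A}\lesssim\int g_\omega(\eta-\kappa\theta)|\hat\rho(\eta)|\,d\eta\lesssim\|\hat\rho\|_{L^2(|\eta|>K)}+\omega^{-1}K^{3/2}\|\hat\rho\|_{L^2}.
\]
This tends to zero if $K=\omega^{1/3}$. For $l\ge2$, the same lemma gives
\[
\|(\mathcal G\rho)^l\bm v\|_{\mathcal A}\lesssim\|g_\omega\|_{L^2}\|\rho(\mathcal G\rho)^{l-1}\bm v\|_{L^2}\lesssim(C/\omega)^{l-1}.
\]
Both estimates also hold for $\rho_\flat$, uniformly in $n$. So there is a function $\delta(k)$, tending to zero as $k\to\infty$, such that all these norms are at most $\delta(k)^l$ for $l\ge0$ and $|\xi|\ge k$. We also have $|\langle\bm w,q\bm w'\rangle|\le\|\hat q\|_\infty\|\bm w\|_{\mathcal A}\|\bm w'\|_{\mathcal A}$ for $q\in L^1$. It follows from \eqref{f1}, \eqref{f2} and the continuity of $\hat\rho$ that, for large $k$,
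\[
\nu(k)\le\sum_{n\ge2}n\,\delta(k)^{n-1}\nu\big(k/(4n)\big).
\]
For $N\ge1$, let $L_N=\sup_{k\ge0}\nu(k)\min(1+k,N)^4$, which is finite. If $k\ge k_1$, with $k_1$ independent of $N$, then
\[
\nu(k)\min(1+k,N)^4\le L_N\sum_{n\ge2}n(4n)^4\delta(k)^{n-1}\le\tfrac12L_N.
\]
Hence $L_N\le(1+k_1)^4\nu(0)$ for all $N$. Thus $\hat\rho(\xi)=O(|\xi|^{-4})$, and $\hat\rho\in L^1$.

\emph{Step 2: $\hat\rho$ decays exponentially.} Since $g_\omega\lesssim\omega^{-1}$, we have
\[
|B_n(\xi)|\le(C/|\xi|)^{n-1}|\hat\rho|^{*n}(\xi),
\]
where $|\hat\rho|^{*n}$ is the $n$-fold convolution. For fixed $N$ and $t\ge0$, put
\[
Y(t)=\int_{\R^3}e^{t\min(|\xi|,N)}|\hat\rho(\xi)|\,d\xi.
\]
This function is finite and continuous, and the weight is submultiplicative in $\xi$. Using \eqref{f1} for $|\xi|>K$ with $K$ large, we obtain
\[
Y(t)\le e^{tK}Y(0)+\sum_{n\ge2}(C/K)^{n-1}Y(t)^n.
\]
We may assume that $Y(0)>0$. Choose $K\ge20CY(0)$ and $t_0=K^{-1}\log2$; neither depends on $N$. If $t\le t_0$ and $Y(t)\le4Y(0)$, then
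\[
Y(t)\le2Y(0)+\tfrac14Y(t)\le3Y(0).
\]
By continuity, $Y(t_0)\le3Y(0)$. Letting $N\to\infty$ gives $e^{t_0|\xi|}\hat\rho\in L^1$. Hence $\rho$ is real-analytic on $\R^3$. \qed

\end{document}
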